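\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\CP}{$\cC$-\textsc{Pattern \#PPM}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Grid}{Grid}
\DeclareMathOperator{\Av}{Av}

\title{Large tree-width makes pattern-counting hard,\\ even approximately}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a permutation class $\cC$, the problem \CP{} asks for the number of
occurrences of a pattern from $\cC$ of length $k$ in a text of length $n$.
Jel\'inek, Opler and Pek\'arek gave conditional lower bounds on the exponent
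of $n$, of order $\sqrt k$ for classes with the long path property and
$k/\log^2k$ for classes with the deep tree property. We strengthen their
theorem as follows.
\begin{enumerate}
\item The second bound improves to $k/\log k$, and both bounds hold for
approximation within a factor $n^{(1/2-\eps)k}$. Neither exponent can be
increased.
\item Under the Clique hypothesis, an \emph{arbitrary} class admits an
approximation within a factor $n$ in time $f(k)n^{k^{o(1)}}$ if and only if
its tree-width is $k^{o(1)}$. For recursively enumerable classes, such
approximation is W[1]-hard unless the tree-width is $2^{O(\sqrt{\log k})}$.
\item Under the Satisfiability hypothesis, tree-width $k^{1-o(1)}$ forces
the exponent $k^{1-o(1)}$ even for approximation, in every class whose
membership is decidable in exponential time.
\end{enumerate}
\end{abstract}

\section{Introduction}

In the problem \#PPM we are given a permutation $\pi$ of length $k$, the
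\emph{pattern}, and a permutation $\tau$ of length $n$, the \emph{text}, and
we count the occurrences of $\pi$ in $\tau$. Detecting an occurrence takes
time $f(k)n$~\cite{GM}, but counting appears to be much harder. Berendsohn,
Kozma and Marx~\cite{BKM} showed that time $f(k)n^{o(k/\log k)}$ would refute
the exponential time hypothesis (ETH). On the positive side, \#PPM is solvable
in time $2^{O(k)}n^{O(\tw(\pi))}$, where $\tw(\pi)$ is the tree-width of the
incidence graph of $\pi$~\cite{AR,BKM}. The restriction \CP{} to patterns
from a class $\cC$ therefore has exponent $O(\tw_\cC(k))$, where
\[
\tw_\cC(k)=\max\{\tw(\pi);\ \pi\in\cC,\ |\pi|=k\}.
\]

Extending work of Berendsohn~\cite{Ber}, Jel\'inek, Opler and
Pek\'arek~\cite{JOP} proved lower bounds for classes that contain certain grid
classes. They showed that an algorithm for \CP{} refutes ETH if it runs in time
$f(k)n^{o(\sqrt k)}$ and $\cC$ has the computable long path property (LPP), or
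if it runs in time $f(k)n^{o(k/\log^2k)}$ and $\cC$ has the computable deep
tree property (DTP). More recently, Opler~\cite{Opl} extended the lower bound
of~\cite{BKM} for unrestricted patterns to approximation within a factor
$n^{(1/2-\eps)k}$. He also observed that detection gives the factor $n^{k/2}$.

Refutations of ETH have since been announced; see~\cite{MIT}. We therefore
prove unconditional reductions, and draw consequences from two other
hypotheses. The \emph{Clique hypothesis} says that for some $\delta>0$ and all
large $h$, cliques of size $h$ in graphs with $s$ vertices cannot be detected
in time $O(s^{\delta h})$. The \emph{Satisfiability hypothesis}
(SH)~\cite{SH,MIT} says that for no $\delta>0$ can 3-SAT formulas of size $L$
be decided in time $2^{O(L^{1-\delta})}$.

Our first result (Theorem~\ref{thm:main}) sharpens the theorem of~\cite{JOP}.
It replaces $k/\log^2k$ by $k/\log k$, drops the computability assumptions,
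and applies to approximation within a factor $n^{(1/2-\eps)k}$. The exponent
$\sqrt k$ is attained by $\Av(321)$~\cite{BKM,JOP}, and we give a class with
the DTP that attains $k/\log k$ (Proposition~\ref{pro:tight}).

Our other results need no grid subclasses. They show that tree-width alone
makes approximation hard.
\begin{itemize}
\item A permutation of length $k$ and tree-width $T$ contains a pattern of
length at most $T$ whose approximate counting is as hard as detecting cliques
of size $2^{\Omega(\log^2T/\log k)}$. Under the Clique hypothesis, this
characterises the classes that admit the exponent $k^{o(1)}$, and they are the
same for exact and for approximate counting (Theorem~\ref{thm:general}).
\item If $\tw_\cC(k)=k^{1-o(1)}$ and membership in $\cC$ is decidable in
exponential time, then SH excludes approximation in time
$2^{k^{O(1)}}n^{O(k^{1-\delta})}$ (Theorem~\ref{thm:linear}).
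\end{itemize}
We do not obtain a full dichotomy. One expects approximation to be W[1]-hard
for every recursively enumerable class of unbounded tree-width, and we leave
this open when $\tw_\cC(k)=2^{O(\sqrt{\log k})}$. When $\tw_\cC(k)$ grows like
$k^\alpha$ with $0<\alpha<1$, our general lower bound on the exponent is
$k^{\Omega(\alpha)}$ rather than $k^\alpha$.

Section~\ref{sec:width} contains the structural results and
Section~\ref{sec:hard} the reductions. We borrow nested pairs and guards
from~\cite{JOP}, and the idea of creating a gap by inflation from~\cite{Opl}.
Routing a large instance through a small network is the approach of
Marx~\cite{Marx} and of Curticapean, D\"oring, Neuen and Wang~\cite{CDNW}.

\section{Preliminaries}

Logarithms are binary. We view a permutation as a finite set of points with a
horizontal and a vertical order. An \emph{embedding} of $\pi$ into $\tau$ is a
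map preserving both orders, and $\tau$ \emph{contains} $\pi$ if one exists. A
\emph{class} is a set of permutations closed under containment. Two points are
\emph{twins} if they are consecutive in both orders. A \emph{run} is a
monotone set that is an interval in both orders, and to \emph{inflate} a point
is to replace it by a run. An approximation of $x$ \emph{within a factor}
$\alpha$ is a number between $x/\alpha$ and $\alpha x$.

The \emph{split graph} $\widehat G_\pi$ has a horizontal and a vertical copy
of each point, joined by an edge. The horizontal copies form a path in the
horizontal order, and the vertical copies form a path in the vertical order.
Contracting the edges between copies gives the incidence graph. We write
$\sw(\pi)=\tw(\widehat G_\pi)$, so that
$\tw(\pi)\le\sw(\pi)\le2\tw(\pi)+1$. Deleting a point produces a minor of the
split graph and lowers $\sw$ by at most two.

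\paragraph{Grid classes.}
A \emph{gridding} cuts the horizontal order into \emph{columns} and the
vertical order into \emph{rows}. Both are called \emph{lines}, and a row and a
column meet in a \emph{cell}. The \emph{row-column graph} has the lines as
vertices and the non-empty cells as edges. A \emph{monotone gridding matrix}
$\cM$ declares each cell to be empty, increasing or decreasing, and
$\Grid(\cM)$ is the class of permutations with such a gridding. The \emph{cell
graph} of $\cM$ has the non-empty cells as vertices, two being adjacent if
they are consecutive among the non-empty cells of a line.

A class $\cC$ has the \emph{LPP} if arbitrarily long paths occur as cell
graphs of matrices $\cM$ with $\Grid(\cM)\subseteq\cC$. It has the \emph{DTP}
if, for some $c$, the same holds for arbitrarily deep complete binary trees
with edges replaced by paths of length at most $c$.

\paragraph{Tree-width.}
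We use four standard facts; see e.g.~\cite{Kern}.
\begin{enumerate}
\item[(T1)] If $G'$ arises from $G$ by contracting disjoint sets of size at
most $b$, then $\tw(G)+1\le b(\tw(G')+1)$. The same holds if the vertices of
$G$ are assigned connected subsets of $G'$ so that adjacent vertices get
intersecting sets and no vertex of $G'$ is in more than $b$ sets.
\item[(T2)] If $G'$ arises by contracting the parts of a partition, where each
part induces tree-width at most $b$ and is left by at most $b$ edges, then
$\tw(G)+1\le(2b+1)(\tw(G')+1)$. (Replace each part in the bags by its boundary
vertices, and attach decompositions of the parts.)
\item[(T3)] For $K\ge1$, deleting at most $(\tw(G)+1)|V(G)|/K$ suitable
vertices leaves components of size at most $K$.
\item[(T4)] If $\tw(G)<b$, every vertex set $Z$ lies in a set $Y$ of size at
most $2b|Z|$ such that each component of $G-Y$ has at most $2b$ neighbours
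in $Y$.
\end{enumerate}
The next theorem collects deeper results. Parts (b) and (c) also use that a
planar graph on $v$ vertices is an induced minor of a grid of side $O(v)$,
which follows from~\cite{RST}.

\begin{theorem}\label{thm:cited}
\begin{enumerate}
\item[(a)] \cite{CC2} A graph of tree-width $t$ has a subcubic subgraph of
tree-width $\Omega(t/\log^{O(1)}t)$.
\item[(b)] \cite{CC1} For some constant $c$, a graph of tree-width at least
$v^c$ contains every planar graph on $v\ge2$ vertices as a minor.
\item[(c)] \cite{Kor} For graphs of maximum degree $\Delta$, statement (b)
holds for induced minors, with $c$ depending on $\Delta$.
\end{enumerate}
\end{theorem}

\section{Tree-width bounds}\label{sec:width}

\subsection{Trees of lines}

A \emph{tree of lines} in $\cC$ is a monotone gridding matrix $\cM$ with
$\Grid(\cM)\subseteq\cC$ whose row-column graph is a tree. We root it at the
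leftmost column.

\begin{lemma}\label{lem:trees}
If $\cC$ has the LPP, it has trees of lines that are arbitrarily long paths
starting at the root. If $\cC$ has the DTP, then for every $d$ it has a tree
of lines of depth $O(d)$ of the following shape: take the complete binary tree
of depth $d$, add a new root above the old one, and replace each edge by a
path with at least six edges.
\end{lemma}

\begin{proof}
This is clear for the class of all permutations, so suppose that $\cC$ misses
a permutation of length $q$. If $\Grid(\cM)\subseteq\cC$, each line of $\cM$
then has fewer than $q$ non-empty cells. Discard the empty lines. If the cell
graph is a tree, so is the row-column graph $\cT$, and its maximum degree is
less than $q$. Emptying cells lets us pass to any subtree of $\cT$.

Under the LPP, $\cT$ can be arbitrarily large, so it contains a long path. Cut
this path at its leftmost column and keep the longer part.

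Under the DTP, let the cell graph be a subdivided binary tree of depth $D$.
Then $\cT$ has diameter $O(D)$. Replacing lines by their cells turns a path
decomposition of $\cT$ into one of the cell graph, so $\cT$ has path-width at
least $D/(2q)-1$. A rooted tree that contains no subdivided complete binary
tree of depth $j$, directed away from the root, has path-width at most $j$.
This follows by induction, since the vertices whose subtree contains such a
tree of depth $j-1$ form a path. Hence for some $D=O(d)$ we find such a tree
of depth $6(d+1)$ in $\cT$. Keep the path from the root to it, and branch only
at every sixth level.
\end{proof}

The following example shows how small the tree-width of a class with the DTP
can be.

\begin{proposition}\label{pro:tight}
Some class $\cC$ with the DTP has $\tw_\cC(k)=O(k/\log k)$.
\end{proposition}

\begin{proof}
In a complete binary tree, let the nodes of even depth be columns and the
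others rows, both arranged in preorder. Let each edge be an increasing cell.
Let $\cC$ be the union of these grid classes over all depths. Each line meets
its cells in the order parent, first child, second child. So, after emptying
the second-child cells of the last level, the cell graph is a complete binary
tree with some edges subdivided once. Thus $\cC$ has the DTP.

Take a gridded permutation of length $k$ in $\cC$ and put
$\ell=\lceil\frac12\log k\rceil$. For some residue modulo $\ell$, the cells
whose depth has this residue contain at most $k/\ell$ points. Delete these
points and cells. The tree falls into pieces of at most $2^\ell$ lines. For a
piece $K$, let $X_K$ consist of the remaining points in $K$ and below it. By
the choice of preorder, $X_K$ is an interval in both orders.

Build $X_K$ by first adding, one at a time, the at most $2^\ell$ sets $X_{K'}$
of the pieces directly below $K$. Then add the points of $K$ one at a time, in
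an order that is increasing along every line; such an order exists because $K$
is a tree. Every intermediate set is a union of $O(2^\ell)$ intervals in each
order, so $O(2^\ell)$ edges of the split graph leave it. This hierarchy of
cuts bounds the carving width, and hence the tree-width, by $O(2^\ell)$.
Restoring the deleted points adds at most $2k/\ell$.
\end{proof}

\subsection{Short patterns of large width}

\begin{lemma}\label{lem:halve}
There is $c\ge1$ such that every permutation $\pi$ with $|\pi|\le k$ and
$\sw(\pi)\ge T\ge1$ contains a permutation $\sigma$ with
$|\sigma|\le cT^2\sqrt k$ and $\sw(\sigma)\ge\sqrt T/c$.
\end{lemma}

\begin{proof}
After deleting points we may assume $\sw(\pi)<T+2$. Put $G=\widehat G_\pi$ and
$b=\lceil\sqrt T\rceil$. By (T3), there is a set $Z$ of $O(T\sqrt k)$ vertices
such that the components of $G-Z$ have at most $\sqrt k$ vertices. If one of
them has tree-width at least $b$, let $\sigma$ consist of the points with a
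copy in it.

Otherwise $\tw(G-Z)<b$. Apply (T4) in $G-Z$ to the neighbours of $Z$, and add
$Z$ to the result. We get a set $Y$ of size $O(bT\sqrt k)$ such that each
component of $G-Y$ has tree-width less than $b$ and at most $2b$ neighbours.
At most $6b$ edges leave each component. By (T2), contracting the components
gives a graph $G'$ with $\tw(G')+1\ge T/(12b+1)$.

Consider the gridding whose lines are the single vertices of $Y$ and the
maximal subpaths of the two paths that avoid $Y$. It has at most $2|Y|+2$
lines. Each component of $G-Y$ consists of $O(b)$ lines, so each line has
$O(b)$ non-empty cells. Let $\sigma$ contain one point of each non-empty cell.
Then $|\sigma|=O(T^2\sqrt k)$. Contracting the lines gives the same graph in
$\widehat G_\sigma$ as in $G$, and this graph contracts to $G'$. Hence
$\sw(\sigma)\ge\max(1,\tw(G'))=\Omega(\sqrt T)$.
\end{proof}

\begin{proposition}\label{pro:short}
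If $|\pi|\le k$ and $\sw(\pi)\ge T\ge2$, then $\pi$ contains a permutation
$\sigma$ with $|\sigma|\le T^{1/10}$ and
$\log\sw(\sigma)\ge\Omega(\log^2T/\log k)-O(1)$.
\end{proposition}

\begin{proof}
Put $T_j=T^{2^{-j}}/c^2$, so that $T_{j+1}=\sqrt{T_j}/c$. Iterating
Lemma~\ref{lem:halve}, we obtain permutations $\sigma_j$ in $\pi$ with
$\sw(\sigma_j)\ge T_j$ and
$|\sigma_{j+1}|\le T^{2^{1-j}}\sqrt{|\sigma_j|}$. (Once $T_j<1$, a single
point will do.) By induction,
\[
\log|\sigma_j|\le2^{-j}(\log k+4j\log T).
\]
The least $j$ for which the right side is at most $\frac1{10}\log T$ satisfies
$2^j=O(\log k/\log T)$.
\end{proof}

\subsection{Skeletons}

A \emph{skeleton} is a permutation $\rho$ with a set of points called
\emph{anchors}, none of which has a twin. Its \emph{lines} are the maximal
intervals, in either order, that contain no anchor. We write $\Gamma(\rho)$
for their row-column graph. A set of points of $\rho$ is
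\emph{$M$-inflatable in $\pi$} if these points can be simultaneously inflated
to runs of length $M$ so that the result is contained in $\pi$.

We want skeletons with highly inflatable anchors and with $\Gamma(\rho)$ of
large tree-width. The first step is to make room for the anchors. Given
$S\le|\pi|$, cut both orders of $\pi$ into \emph{blocks} of at least $S$ and
at most $2S$ points. Call a set of points \emph{sparse} if it has at most
three points in each block.

\begin{lemma}\label{lem:sparse}
If $t=\sw(\pi)/S$ is large enough, there is a sparse set $\sigma$ with
$\sw(\sigma)=\Omega(t/\log^{O(1)}t)$.
\end{lemma}

\begin{proof}
Contract the blocks in $\widehat G_\pi$. By (T1) and
Theorem~\ref{thm:cited}(a), the result has a subcubic subgraph $W$ of the
required tree-width. For each edge of $W$ between a horizontal and a vertical
block, put one point common to both into $\sigma$. Then $W$ is a minor of a
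graph obtained from $\widehat G_\sigma$ by subdividing edges and adding
pendant paths. The new vertices stand for the blocks missed by $\sigma$.
\end{proof}

\begin{lemma}\label{lem:mark}
Let $\sigma$ be a sparse set of $m$ points, and let $S\ge169m^6M^2$. Then
there is a permutation $\rho$ with at most $3m$ points, some of them
\emph{marked}, such that
\begin{enumerate}
\item[(a)] any seven consecutive points, in either order, include a marked one,
\item[(b)] no marked point has a twin,
\item[(c)] the marked points are $M$-inflatable in $\pi$, and
\item[(d)] $\sw(\rho)+1\ge(\sw(\sigma)+1)/15$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $r\le2m$ windows of seven consecutive points of $\sigma$, counting
both orders. Each window encloses a whole block. By the Erd\H os--Szekeres
theorem, this block contains a monotone sequence of length
$\sqrt S\ge13m^3M$. The coordinates of the points of $\sigma$ cut the sequence
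into at most $2m+1$ pieces. So one piece has at least $r^2M$ points, and its
horizontal and vertical ranges contain no point of $\sigma$.

Given $r$ sets of size at least $ra$ on a line, we can choose $a$ points from
each so that the chosen subsets have disjoint ranges. Indeed, sweep the line,
and cut whenever a set not yet served has collected $a$ points since the last
cut. Doing this horizontally and then vertically, we shrink the pieces to size
$M$ and make their ranges disjoint. Add one marked point from each piece to
$\sigma$. The result $\rho_0$ satisfies (a) and (c), and
$\sw(\rho_0)\ge\sw(\sigma)$.

While a marked point has a twin, delete the twin. This preserves (a) and (c),
and ends with a permutation $\rho$ satisfying (b). Each remaining marked point
has absorbed a set of points of $\rho_0$ that is an interval in both orders,
built by repeatedly merging two such sets. At most four edges of
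$\widehat G_{\rho_0}$ leave its copies. The copies induce tree-width at most
seven: each merge gives a bag consisting of the ends of the four intervals
involved. Contracting these sets yields a minor of $\widehat G_\rho$, so (T2)
gives (d).
\end{proof}

Making all marked points anchors may cut too many edges, and making too few of
them anchors may merge too many vertices into one line. The next lemma finds a
suitable subset.

\begin{lemma}\label{lem:anchors}
Suppose that $\rho$ satisfies (a) and (b) of Lemma~\ref{lem:mark}. Then some
of its marked points can be made anchors so that
$\tw(\Gamma(\rho))+1\ge\sw(\rho)^{\Omega(1)}$.
\end{lemma}

\begin{proof}
We may assume that $\sw(\rho)$ is large. For a marked point $p$, let $V_p$
consist of its two copies and of the unmarked copies that follow them on the
two paths, up to the next marked copy. Unmarked copies at the start of a path
go to the first marked point on that path. The sets $V_p$ are connected and
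have at most 26 vertices. Contracting them gives a graph $G$ on the marked
points, of bounded degree and tree-width $\Omega(\sw(\rho))$. The two orders
give Hamiltonian paths $P_1,P_2$ of $G$.

In the $t\times t$ grid, replace each edge $uv$ by a path $u,a,b$ and five
paths $b,r_i,v$, where $1\le i\le5$. This graph is planar. By
Theorem~\ref{thm:cited}(c), it is an induced minor of $G$ for some
$t=\sw(\rho)^{\Omega(1)}$. Denote its branch sets by $D_x$.

For each edge $uv$, shrink $D_a$ to the interior of a shortest
$D_u$--$D_b$ path through $D_a$. Now exactly one vertex $z\in D_a$ has a
neighbour in $D_u$. Starting at $z$, follow $P_1$ and $P_2$ in both directions
until they first enter $D_{r_1}\cup\dots\cup D_{r_5}$. Keep a set $D_{r_i}$
that is entered first by none of these four walks, and discard the other four
sets.

Let $U$ be the union of all retained sets. A subpath of $P_1$ or $P_2$ inside
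$U$ cannot contain both $z$ and a vertex of the kept set $D_{r_i}$. As the
minor is induced, such a subpath meets $D_v$ for at most one grid vertex $v$.
Let $B_v$ be the union of $D_v$ and of the retained sets on the grid edges at
$v$. Each such subpath then meets at most five of the sets $B_v$.

Let the anchors be the marked points outside $U$. Assign to $v$ the lines that
meet $\bigcup_{p\in B_v}V_p$. They form a connected set in $\Gamma(\rho)$, and
adjacent grid vertices get intersecting sets. For a fixed line, the points
$p\in U$ such that $V_p$ meets the line form a subpath of $P_1$ or $P_2$. So
each line is assigned to at most five vertices, and (T1) gives
$t+1\le5(\tw(\Gamma(\rho))+1)$.
\end{proof}

\begin{proposition}\label{pro:skeleton}
\begin{enumerate}
\item[(a)] Let $\pi$ have length $k$ and large enough tree-width $T$. There is
a skeleton $\rho$ with at most $3T^{1/30}$ points whose anchors are
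$\lfloor T^{1/20}\rfloor$-inflatable in $\pi$, and such that
$\log(\tw(\Gamma(\rho))+1)\ge\Omega(\log^2T/\log k)-O(1)$.
\item[(b)] Let $\tw_\cC(k)=k^{1-o(1)}$. For every large $v$ there is a
skeleton $\rho$ with at most $9v$ points whose anchors are $v$-inflatable in a
member of $\cC$, and such that $\tw(\Gamma(\rho))\ge v^{1-o(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $S=\lceil\sqrt T\rceil$. Lemma~\ref{lem:sparse} gives a sparse set
with $\sw\ge T^{1/3}$. Proposition~\ref{pro:short} gives a subset with at most
$T^{1/30}$ points and $\log\sw\ge\Omega(\log^2T/\log k)-O(1)$. This subset is
still sparse, so we can apply Lemmas~\ref{lem:mark} and~\ref{lem:anchors}.

(b) Take a member of $\cC$ of length $v^{10}$ and maximum tree-width, and let
$S=v^9$. Lemmas~\ref{lem:sparse} and~\ref{lem:mark} give a marked permutation
$\rho$ with $m\le9v$ points and $\sw(\rho)\ge v^{1-o(1)}$. Put
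$\ell=\lceil8m/\sw(\rho)\rceil=v^{o(1)}$. In each order, make every $\ell$-th
marked point an anchor. The anchors have at most $4m/\ell\le\sw(\rho)/2$
copies, and each line has at most $7\ell$ points. Deleting these copies and
contracting the lines gives $\Gamma(\rho)$. By (T1),
$\tw(\Gamma(\rho))+1\ge\sw(\rho)/(14\ell)$.
\end{proof}

In case (b) we will need non-planar minors. The next lemma is a variant of an
argument of Plotkin, Rao and Smith~\cite{PRS}.

\begin{lemma}\label{lem:minor}
There is $c>0$ such that a graph $G$ with at most $m$ vertices and tree-width
at least $t\ge1$ contains every subcubic graph $H$ with at most
$ct^2/(m\log m)$ vertices as a minor.
\end{lemma}

\begin{proof}
By~\cite{ST}, we can assign to each set $X$ of at most $t$ vertices a
component $\beta(X)$ of $G-X$ so that any two of these components intersect or
are adjacent. Put $\ell=2m/t$ and $R=\lceil\ell\log m\rceil$.

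We maintain a set $J$ and a minor model of an induced subgraph of $H$, both
initially empty. Let $X$ be the union of $J$ and the branch sets, and let
$C=\beta(X)$. Each branch set will have at most $4R+3$ vertices, and we keep
$|J|\le(m-|C|)/\ell$. For small $c$ this ensures $|X|\le t$.

If a branch set has no neighbour in $C$, discard it; this does not change $C$.
Otherwise take a vertex of $H$ that is not yet placed. For each of its placed
neighbours, choose a vertex of $C$ adjacent to the corresponding branch set.
If there is no placed neighbour, choose any vertex of $C$. If the chosen
vertices are pairwise at distance at most $2R+1$ in $G[C]$, connect them to
form a new branch set.

Suppose instead that two of them are further apart. Around each, $G[C]$ has a
ball $B$ of radius at most $R$ whose neighbourhood $N$ in $C$ satisfies
$|N|\le|B|/\ell$, since otherwise the balls would outgrow $G$. The two balls
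are disjoint and non-adjacent. So for one of them, $\beta(X\cup N)$ is
disjoint from $B$. Add this $N$ to $J$.

Every step other than a discard shrinks $C$, and $C$ is never empty. Hence the
process ends with all of $H$ placed.
\end{proof}

\section{Hardness of approximating \#PPM}\label{sec-hardness}\label{sec:hard}

\subsection{Building blocks}

A \emph{system} on a graph $H$ consists of a finite domain $D_v$ for each
vertex $v$, and of integer-valued maps $f_{e,u}$ on $D_u$ and $f_{e,v}$ on
$D_v$ for each edge $e=uv$. A \emph{solution} chooses values $z_v\in D_v$ such
that $f_{e,u}(z_u)=f_{e,v}(z_v)$ for every edge. A system is
\emph{$\varphi$-unsolvable} if it has no solution even after the deletion of
fewer than $\varphi$ vertices.

\paragraph{Grids.}
Detecting an $h$-clique in a graph with $s$ vertices reduces, in the usual
way, to a system on the $h\times h$ grid with domains of size at most $s^2$.
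The domain of $(j,i)$ consists of pairs $(a,b)$ of vertices, which are equal
if $i=j$ and adjacent otherwise. Edges within a row require agreement on $a$,
and the other edges require agreement on $b$.

\paragraph{Butterflies.}
For $d\ge2$, let $Q_d$ be the graph with vertices $(j,p)$, where
$1\le j\le d$ and $p\in\{0,1\}^d$. The vertex $(j,p)$ is adjacent to
$(j\pm1,p)$, when these exist, and to $(j,p')$, where $p'$ differs from $p$
exactly in bit $j$.

\begin{lemma}\label{lem:route}
Let $\Phi$ be a binary constraint satisfaction problem (CSP) with
$L\ge2^{3d}$ variables, domain size $s\ge2$, and at most $\Delta$ constraints
on each variable. Put $B=\Delta L/2^d$. In time $s^{O(B)}L^{O(1)}$ we can
construct a system on $Q_d$ with domains of size $s^{O(B)}$ that is solvable
if $\Phi$ is. If the system is solvable after deleting $\varphi\ge0$ vertices,
then some assignment violates only $O(\varphi B)$ constraints of $\Phi$.
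\end{lemma}

\begin{proof}
Put $w=2^d$. Distribute the variables evenly among \emph{homes} in
$\{0,1\}^d$. Group the constraints by the ordered pair of homes of their
variables, and distribute each group evenly among \emph{addresses} in
$\{0,1\}^d$. For each variable with home $a$ in a constraint with address $b$,
take the route from $(1,a)$ to $(d,b)$ that corrects bit $j$ on level $j$.

A given pair $(a,b)$ accounts for at most $\Delta\lceil L/w\rceil/w+2w$
routes. A given vertex is used by at most $2w$ pairs $(a,b)$. Hence each
vertex lies on $O(B)$ routes.

The domain of a vertex consists of the assignments to the variables routed
through it. At $(d,b)$ we keep only the assignments that satisfy the
constraints with address $b$. Edges require agreement on common variables. A
solution of $\Phi$ clearly gives a solution of the system. Conversely, after
deleting $\varphi$ vertices, give each variable its value at $(1,a)$, where
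$a$ is its home, if that vertex survives. Every constraint whose two routes
avoid the deleted vertices is then satisfied.
\end{proof}

\paragraph{Cycles and links.}
Let $H$ have minimum degree at least two. Form a cubic graph $H^\circ$ by
replacing each vertex $v$ by a cycle $C_v$ of length $2\deg(v)$, and each edge
$uv$ by two edges between $C_u$ and $C_v$, called \emph{links}.

To \emph{encircle} a vertex $x$ with edges $e_0,e_1,e_2$, add a hexagon
$a_0b_0a_1b_1a_2b_2$, move the end of $e_i$ from $x$ to $b_i$, and join $x$ to
all $a_i$. The three edges at $x$ can then be continued disjointly to
$e_0,e_1,e_2$ with a cyclic shift of $0$ or $-1$. Let $H^+$ arise by
encircling each vertex of $H^\circ$ twice, which makes all three shifts
available. The graph $H^+$ is cubic and has $O(|E(H)|)$ vertices. If $H$ is
planar, we follow a plane drawing throughout, so that $H^+$ is planar.

\subsection{Reductions}

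The first reduction uses a tree of lines.

\begin{lemma}\label{lem:treered}
Fix $0<\eps<1/2$. Let $H$ be a grid and $\cC$ a class with the LPP, or let
$H=Q_d$ and $\cC$ a class with the DTP. There is $\pi\in\cC$ of length
$k=O(|V(H)|)$ with the following property. From a system on $H$ with domains
of size at most $s$, we can compute a text of length $n\le(ks)^{O(1/\eps)}$,
in time polynomial in this bound. The text has at least $n^{(1-\eps)k}$
occurrences of $\pi$ if the system is solvable, and at most $n^{\eps k/2}$
otherwise.
\end{lemma}

\begin{proof}
Take a tree of lines from Lemma~\ref{lem:trees}. Direct the lines so that in
each cell the two directions induce the same order on the points. This is
possible in a tree (cf.~\cite{VW}), with the root directed from left to right.

\emph{Strands.} We lay out $H$ on \emph{strands} $1,\dots,b$, which are paths
from the root to a leaf. On the root and on its child, each strand has a
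single dummy value. On every later line it represents a vertex of $H$ and has
the values of that vertex. Some edges of $H$ join vertices represented on
consecutive lines of one strand. Every other edge is \emph{tested} on two
lines, on which its ends are represented by two strands that are consecutive
among those present. A strand takes part in at most one test on each line.

For the $h\times h$ grid, take $b=h$ and a path of lines. Strand $i$
represents $(j,i)$ on the $j$-th group of four lines. Two of these lines test
the odd edges of row $j$, and the other two test the even edges.

For $Q_d$, use the subdivided binary tree of depth $d-1$. There is one strand
for each $p\in\{0,1\}^d$, and it branches according to $p_1,\dots,p_{d-1}$.
Order the strands by $\sum_jp_j2^j$. On the $j$-th subdivided edge of its
path, strand $p$ represents $(j,p)$. The strands present there share
$p_1,\dots,p_{j-1}$, so those differing only in bit $j$ are consecutive. Two
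lines therefore test all the required edges.

Finally, add \emph{guards} $0$, $b+1$ and $b+2$. They behave like strands with
a dummy value, but are present on all lines and cells.

\emph{The text.} Each line has a \emph{slot} for each value of each strand or
guard present on it. Along the direction of the line, slots are ordered by
strand, with one exception. If strands $i<i'$ test an edge $uv$, their slots
are merged and sorted by the values of $f_{uv,u}$ and $f_{uv,v}$. They are
sorted increasingly on the first testing line and decreasingly on the second,
and in ties the slots of $i$ come first.

Consider a strand or guard passing through the cell between a line $\ell$ and
its child $\ell'$. Values $z$ on $\ell$ and $z'$ on $\ell'$ are
\emph{compatible} if one is a dummy, or they are equal values of the same
vertex, or they satisfy the edge between their two vertices. For all
compatible $z,z'$, put a \emph{pair} of points into the cell, one
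\emph{opening} and one \emph{closing}. Both lie in the slot of $z$ on $\ell$
and in the slot of $z'$ on $\ell'$.

Along a line, each slot lists first the opening points of the parent cell,
then the pairs of the child cells, and then the closing points of the parent
cell. Each pair of a child cell is listed as its opening point immediately
followed by its closing point. The pairs of one child cell are listed in the
\emph{reverse} order of their slots on the child line. Remaining ties are
broken by a fixed rule. Call the resulting permutation $\tau_0$.

\emph{The pattern.} Let $\pi_0$ be given by the same construction with one
value everywhere and with slots ordered by strand. Its cells are monotone as
prescribed, so $\pi_0\in\cC$. Its length is $k_0=O(|V(H)|)$, and
$n_0=|\tau_0|\le k_0s^2$. The root column is the same in $\pi_0$ and $\tau_0$.
Call its rightmost point the \emph{seed}; it is the closing point of guard
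$b+2$. Inflate the seed to a run with the monotonicity of its cell. In the
pattern, the run has length $M=\lceil4k_0/\eps\rceil$, giving $\pi\in\cC$. In
the text it has length $N=\max(n_0,2k)^{\lceil4/\eps\rceil}$, giving $\tau$.

\emph{Correctness (solvable systems).} A solution selects one pair for each
strand and cell, and the selected slots are in the order of their strands.
This embeds $\pi_0$ into $\tau_0$, mapping seed to seed. Since $n\le2N$, the
number of occurrences is at least
$\binom NM\ge(n/2k)^M\ge n^{(1-\eps)k}$.

\emph{Correctness (unsolvable systems).} We show that an embedding in which
the image of the pattern run meets the text run yields a solution. The opening
point of the seed's pair is not a twin of the seed, because a pair of the next
cell separates them vertically. So it is mapped to the left of the text run,
and so are all points to its left. The text has equally many points there, so
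each of these points is mapped to its counterpart.

We claim that in every cell, the pairs of guards $0$ and $b+1$ are mapped to
their counterparts, and the pair of each strand is mapped to a pair of the
same strand and cell. This holds in the first cell. Suppose it holds in the
cell above a line $\ell$, and let $\ell'$ be a child of $\ell$.

Along $\ell$, a guard's pair from the parent cell encloses the same points in
the pattern and in the text. This fixes the two guards in the cell
$\ell\ell'$. Now consider the pair of a strand in that cell. Along $\ell'$ it
lies between the two guards, so its image lies in $\ell'$. Along $\ell$ it is
enclosed by the strand's pair from the parent cell, so its image lies in the
slot of the image of that pair. Its two points appear in the same order along
$\ell$ and $\ell'$. Points of different pairs in this slot and cell appear in
opposite orders. Hence the image is a pair, proving the claim.

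We have also seen that consecutive pairs of a strand use the same slot on
their common line. So each vertex receives one value, and the edges along
strands are satisfied. For a tested edge $uv$, the two testing lines give
$f_{uv,u}(z_u)\le f_{uv,v}(z_v)$ and the reverse inequality. The values
therefore form a solution.

If there is no solution, the pattern run is always mapped outside the text
run. The number of occurrences is then at most
$n_0^Mn^{k_0-1}\le n^{\eps k/2}$.
\end{proof}

The second reduction uses a skeleton. The further the system is from being
solvable, the less the anchors have to be inflated.

\begin{lemma}\label{lem:skelred}
Let $\rho$ be a skeleton with $m$ points such that $\Gamma(\rho)$ contains a
subdivision of $H^+$. Let $\varphi\ge1$, $u=\lceil\log m\rceil+1$ and
$M=\lceil96mu/\varphi\rceil$. Suppose that the anchors are $3M$-inflatable in
$\pi$. Then $\pi$ contains a pattern $\sigma$ of length $k\le3mM$ with the
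following property. From a system on $H$ with domains of size at most $s$, we
can compute a text of length $n\le(k^ks)^{O(1)}$, in time polynomial in this
bound. An approximation of the number of occurrences of $\sigma$ within a
factor $n$ distinguishes solvable systems from $\varphi$-unsolvable ones.
\end{lemma}

\begin{proof}
Choose a \emph{representative} point in each non-empty cell of $\rho$. Each
vertex of $H^\circ$ corresponds to a line with three incident cells in the
subdivision of $H^+$. Using the cyclic shifts, we obtain a subdivision of
$H^\circ$ in $\Gamma(\rho)$ with the following property. On each branch line,
the representative of the link's cell lies between the representatives of the
two cells of the cycle. Also, every link has interior lines.

\emph{Values.} The lines of the cycle $C_v$ have domain $D_v$. The interior
lines of a link for $e=vv'$ have as domain the integers attained by $f_{e,v}$
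or $f_{e,v'}$. All other lines have one dummy value. Each cell \emph{allows}
some pairs of values of its two lines. The cells of a cycle and the interior
cells of a link allow equal values. The end cell of a link at $C_v$ allows the
pairs $(z,f_{e,v}(z))$. All other non-empty cells allow all pairs.

Fix a linear order on each $D_v$. Traverse each cycle in some direction, and
traverse the two links of each edge in opposite directions. On each line of a
cycle, and on each interior line of a link, arrange the values increasingly in
the direction from the entering representative to the leaving one.

\emph{The text and the pattern.} Replace each non-anchor point $p$ by one
\emph{light} point for every pair of values allowed in its cell. Along a line,
order the light points first by their value on that line, then by the position
of $p$, and then arbitrarily. There are $n_0\le4ms^2$ light points.

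Number the anchors $1,\dots,r$ from left to right. Cut this sequence into
\emph{windows} of length $u$, the last possibly shorter. Give anchor $i$ a
label $\lambda_i\in\{1,2,3\}$. The first anchor of each window gets $3$, and
the others spell the index of the window in binary with digits $1$ and $2$.
Inflate anchor $i$ to a run of length $\lambda_iM$ in $\rho$, obtaining
$\sigma$. In the text, inflate it to a run of the same monotonicity and length
$N^{\lambda_i}$, where $N=\max(n_0^2,(2k)^{2k})$. Then $n\le N^4$. Put
$\Lambda=\sum_i\lambda_i^2$.

\emph{Correctness (solvable systems).} A solution gives each line a value so
that all cells allow the resulting pairs. Map every non-anchor point to the
corresponding light point, and each pattern run anywhere into its text run.
This gives at least
\[
\prod_i\binom{N^{\lambda_i}}{\lambda_iM}\ge N^{M\Lambda}/k^k
\]
occurrences.

\emph{Correctness ($\varphi$-unsolvable systems).} Fix an embedding. The
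preimage of a text run is a run of $\sigma$. Since anchors have no twins, a
text run that receives a point of a pattern run receives no point outside that
pattern run.

Let $I$ be the set of those $i$ for which the image of pattern run $i$ meets
some text run. Among these text runs choose one with the largest label, and
call it $j(i)$. The map $j$ is strictly increasing. Let $D$ be the number of
indices $i$ with $i\notin I$ or $\lambda_{j(i)}\ne\lambda_i$. Call anchor $i$
\emph{good} if $i\in I$ and $j(i)=i$.

We claim that at most $3Du$ anchors are not good. If $D=0$, then $j$ is the
identity. In general, at most $D$ text runs lie outside the range of $j$. So
all but $2D$ of the full windows are mapped by $j$ to consecutive indices with
the same labels. By the choice of labels, each of these is mapped to itself.
Allowing for the last window, the claim follows.

Call a line \emph{good} if the anchors bounding it are good. At most $12Du$
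lines are not good. The points of a good line are mapped to light points of
the same line, since they are mapped strictly between the bounding text runs.
For each line of the subdivision of $H^\circ$ that is not good, delete one
vertex of $H$: the vertex of its cycle, or an end of the edge of its link.

The representatives on the remaining cycles and links are mapped to light
points of their own cells. Around a cycle $C_v$ their values never decrease,
so they all equal one value $z_v$. The representative of the end cell of a
link lies between two representatives of the cycle, so it also has the value
$z_v$ on that line. The two links of $e=vv'$ now give
$f_{e,v}(z_v)\le f_{e,v'}(z_{v'})$ and the reverse inequality. Thus the
remaining system has a solution, and $12Du\ge\varphi$. In particular
$MD/2\ge4m$.

The \emph{type} of an embedding records, for each point, whether its image is
light and otherwise which text run contains it. There are at most $(m+1)^k$
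types, and the type determines $I$ and $j$ once ties are broken by a fixed
rule. A non-anchor point has at most $N^3$ possible images within a type, and
$n_0\le N^{1/2}$. So a type has at most $N^{3m+ME}$ embeddings, where
\[
E=\sum_{i\in I}\lambda_i\lambda_{j(i)}+\frac12\sum_{i\notin I}\lambda_i .
\]
Since $r-|I|$ indices lie outside the range of $j$,
\[
\Lambda-E=\frac12\sum_{i\in I}(\lambda_i-\lambda_{j(i)})^2
+\frac12\sum_{i\notin I}(\lambda_i^2-\lambda_i)
+\frac12\sum_{i\notin j(I)}\lambda_i^2\ \ge\ \frac D2 .
\]
Hence there are at most $(m+1)^kN^{M\Lambda-m}$ occurrences. The ratio between
the bounds in the two cases is at least $N^{m-1}$. This exceeds $n^2$, as
$m\ge|E(H^+)|\ge10$.
\end{proof}

\subsection{Consequences}

\begin{theorem}\label{thm:main}
Fix $0<\eps<1/2$. Consider approximating the number of occurrences of a
pattern of length $k$ within a factor $n^{(1/2-\eps)k}$.
\begin{enumerate}
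\item[(a)] If $\cC$ has the LPP, then for every $h\ge2$ there is a pattern in
$\cC$ of length $O(h^2)$ such that detecting an $h$-clique among $s$ vertices
reduces to one such approximation with $n\le(hs)^{O(1)}$.
\item[(b)] If $\cC$ has the DTP, then for every $d\ge2$ there is a pattern in
$\cC$ of length $O(d2^d)$ such that a binary CSP with $L\ge2^{3d}$ variables,
domain size $s\ge2$ and at most $\Delta$ constraints on each variable reduces
to one such approximation with $n\le s^{O(\Delta L/2^d)}$.
\end{enumerate}
The constants depend only on $\cC$ and $\eps$. Consequently, for any function
$f$, such an approximation for \CP{} in time $f(k)n^{o(\sqrt k)}$ in case (a)
refutes the Clique hypothesis. In case (b), time $f(k)n^{o(k/\log k)}$ gives
algorithms for 3-SAT of size $L$ running in time $O(2^{\eta L})$ for every
$\eta>0$.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:treered} with the system for cliques and with
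Lemma~\ref{lem:route}, respectively. For the consequences, fix $h$ or $d$ as a
large constant. The pattern can then be built into the algorithm, so no
computability assumption on $\cC$ is needed. Finally, 3-SAT reduces to a
binary CSP of linear size with $s$ and $\Delta$ bounded.
\end{proof}

By the classification in~\cite{JOP}, part (a) applies to $\Av(\sigma)$ unless
$\sigma$ is symmetric to $1$, $21$ or $312$. In those cases exact counting
takes polynomial time. By Proposition~\ref{pro:tight}, the exponent $k/\log k$
in part (b) cannot be raised.

\begin{theorem}\label{thm:general}
There is $c>0$ with the following property. Let $\pi$ have length $k$ and
tree-width $T$, and let $2\le h\le2^{c\log^2T/\log k}$. Then $\pi$ contains a
pattern $\sigma$ of length at most $T$ such that detecting an $h$-clique among
$s$ vertices reduces to approximating the number of occurrences of $\sigma$
within a factor $n$, where $n\le2^{O(T\log T)}s^{O(1)}$. Consequently:
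\begin{enumerate}
\item[(a)] If $\cC$ is recursively enumerable and $\tw_\cC(k)$ is not
$2^{O(\sqrt{\log k})}$, then approximating \CP{} within a factor $n$ is
W[1]-hard.
\item[(b)] Under the Clique hypothesis, the following are equivalent for every
class $\cC$:
\begin{itemize}
\item $\tw_\cC(k)\le k^{o(1)}$;
\item \CP{} can be solved in time $f(k)n^{k^{o(1)}}$ for some $f$;
\item \CP{} can be approximated within a factor $n$ in such time.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
If $c$ is small, the assumption $h\ge2$ makes $T$ and $\log^2T/\log k$ large.
Let $H$ be the $h\times h$ grid, and take the skeleton $\rho$ of
Proposition~\ref{pro:skeleton}(a). By Theorem~\ref{thm:cited}(b), the planar
graph $H^+$ is a minor of $\Gamma(\rho)$. Since $H^+$ is cubic,
$\Gamma(\rho)$ contains a subdivision of it. Apply Lemma~\ref{lem:skelred}
with $\varphi=1$. Here $3M=O(T^{1/30}\log T)$, so the anchors are sufficiently
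inflatable and $|\sigma|\le T$.

In (a), the ratio $\log^2\tw_\cC(k)/\log k$ is unbounded. So for every $h$, a
suitable skeleton exists and can be found by enumerating $\cC$.

In (b), the first statement implies the second by~\cite{BKM}, and the second
implies the third. Suppose that $\tw_\cC(k)\ge k^\alpha$ for some $\alpha>0$
and infinitely many $k$. Then for arbitrarily large $T$ we can take
$h=\lfloor T^{c\alpha}\rfloor$. The third statement would let us detect
$h$-cliques with exponent $T^{o(1)}=o(h)$.
\end{proof}

\begin{theorem}\label{thm:linear}
Suppose that $\tw_\cC(k)=k^{1-o(1)}$ and that membership in $\cC$ is decidable
in time $2^{k^{O(1)}}$. Unless SH fails, there is no $\delta>0$ such that
\CP{} can be approximated within a factor $n$ in time
$2^{k^{O(1)}}n^{O(k^{1-\delta})}$.
\end{theorem}

\begin{proof}
Suppose that such an algorithm exists, with $\delta<1$. We use Dinur's PCP
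theorem~\cite{Din}. In polynomial time, it turns a 3-SAT formula of size $L_0$
into a binary CSP with $L=L_0\log^{O(1)}L_0$ variables, bounded domain and
bounded degree. Satisfiable formulas give solvable instances. For
unsatisfiable formulas, every assignment violates $\Omega(L)$ constraints.

Choose $w=2^d=\Theta(L^\gamma)$ for a small constant $\gamma>0$.
Lemma~\ref{lem:route} gives a system on $Q_d$ with domains of size
$2^{O(L/w)}$. It is solvable if the formula is satisfiable. Otherwise it is
$\varphi$-unsolvable for some $\varphi=\Omega(w)$.

Apply Proposition~\ref{pro:skeleton}(b) with
$v=\lceil w^{1+\delta/4}\rceil$. The cubic graph $Q_d^+$ has $O(w\log w)$
vertices, so by Lemma~\ref{lem:minor} it has a subdivision in $\Gamma(\rho)$.
Exhaustive search finds such a skeleton, the monotonicity of its runs and the
subdivision in time $2^{w^{O(1)}}$.

In Lemma~\ref{lem:skelred} we have $M\le w^{\delta/4+o(1)}$, so $3M\le v$. The
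pattern has length $k\le w^{1+\delta/2+o(1)}$, and $\log n=O(L/w+w^2)$. The
formula is therefore decided in time
\[
2^{w^{O(1)}}\cdot2^{O(L/w+w^2)\,w^{1-\delta/2+o(1)}}.
\]
For small enough $\gamma$ this is $2^{O(L^{1-\gamma\delta/4})}$, which
contradicts SH.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} S. Ahal and Y. Rabinovich. On complexity of the subpattern
problem. \emph{SIAM J. Discrete Math.} 22 (2008).
\bibitem{Ber} B. A. Berendsohn. \emph{Complexity of permutation pattern
matching.} Master's thesis, Freie Universit\"at Berlin, 2019.
\bibitem{BKM} B. A. Berendsohn, L. Kozma and D. Marx. Finding and counting
permutations via CSPs. \emph{Algorithmica} 83 (2021).
\bibitem{CC2} C. Chekuri and J. Chuzhoy. Degree-3 treewidth sparsifiers.
\emph{SODA} 2015.
\bibitem{CC1} C. Chekuri and J. Chuzhoy. Polynomial bounds for the grid-minor
theorem. \emph{J. ACM} 63 (2016).
\bibitem{CDNW} R. Curticapean, S. D\"oring, D. Neuen and J. Wang. Can you link
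up with treewidth? arXiv:2410.02606.
\bibitem{Din} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54
(2007).
\bibitem{Kern} F. V. Fomin, D. Lokshtanov, S. Saurabh and M. Zehavi.
\emph{Kernelization.} Cambridge University Press, 2019.
\bibitem{GM} S. Guillemot and D. Marx. Finding small patterns in permutations
in linear time. \emph{SODA} 2014.
\bibitem{JOP} V. Jel\'inek, M. Opler and J. Pek\'arek. Long paths make
pattern-counting hard, and deep trees make it harder. \emph{IPEC} 2021;
arXiv:2111.03479.
\bibitem{Kor} T. Korhonen. Grid induced minor theorem for graphs of small
degree. \emph{J. Combin. Theory Ser. B} 160 (2023).
\bibitem{Marx} D. Marx. Can you beat treewidth? \emph{Theory Comput.} 6
(2010).
\bibitem{MIT} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei,
T. Gomez, M. Hecher, J. Li and J. Lynch. ETH is dead, long live SH.
arXiv:2611.02650.
\bibitem{Opl} M. Opler. Inapproximability of counting permutation patterns.
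\emph{ICALP} 2026; arXiv:2601.05166.
\bibitem{PRS} S. Plotkin, S. Rao and W. D. Smith. Shallow excluded minors and
improved graph decompositions. \emph{SODA} 1994.
\bibitem{RST} N. Robertson, P. Seymour and R. Thomas. Quickly excluding a
planar graph. \emph{J. Combin. Theory Ser. B} 62 (1994).
\bibitem{ST} P. Seymour and R. Thomas. Graph searching and a min-max theorem
for tree-width. \emph{J. Combin. Theory Ser. B} 58 (1993).
\bibitem{SH} R. E. Stearns and H. B. Hunt III. Power indices and easier hard
problems. \emph{Math. Systems Theory} 23 (1990).
\bibitem{VW} V. Vatter and S. Waton. On partial well-order for monotone grid
classes of permutations. \emph{Order} 28 (2011).
\end{thebibliography}

\end{document}
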